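\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\vt}{\vartheta}
\newcommand{\odd}{\ {\rm odd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the coefficients in the Chan--Chua formula\\ for sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tasaka's theorem, conjectured by Chan and Chua, counts representations by $8s$ squares in terms of $s-1$ unspecified rational numbers. We give an exact formula for these numbers, prove that they are non-zero and alternate in sign for every $s$, and find their asymptotic size uniformly over the whole range. The tools are Dedekind symbols and a log-concavity property of the complete elliptic integral.
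\end{abstract}

\section{Introduction}

Write $r_N(n)$ and $t_N(n)$ for the numbers of ways of expressing $n$ as a sum of $N$ squares and of $N$ triangular numbers. The survey \cite{ck} describes the long history of formulas for these functions. We are concerned with the formula for $N=8s$ conjectured by Chan and Chua \cite{cc} and proved by Tasaka \cite{t}.

Let $q=e^{2\pi i\tau}$, and put
\[ \vt_2(\tau)=\sum_{n\in\Z}e^{\pi i(n+1/2)^2\tau},\qquad \vt_3(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau},\qquad \vt_4(\tau)=\vt_3(\tau+1). \]
For even $k\ge4$, the Eisenstein series on $\Gamma_0(2)$ attached to the cusp $0$ is
\[ G_k(\tau)=\frac{1}{2(2\pi i)^k}\sum_{m\odd,\ n\in\Z}\frac1{(m\tau+n)^k}=\frac1{(k-1)!}\sum_{n>0}\sigma^0_{k-1}(n)q^n,\quad \sigma^0_{k-1}(n)=\sum_{\substack{d\mid n\\ n/d\odd}}d^{k-1}. \]
Tasaka's theorem says that for each $s\geq2$ there are unique rational numbers $\mu_s(l)$ with
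\begin{equation}\label{cc}
\Bigl(\frac{\vt_2}2\Bigr)^{8s}=\sum_{n\ge0}t_{8s}(n)q^{n+s}=\sum_{l=2}^s\mu_s(l)\,G_{2l}G_{4s-2l}.
\end{equation}
At the other cusp this identity reads
\begin{equation}\label{squares}
r_{8s}(n)=\frac{(-1)^n2^{4s}}{(4s-2)!}\sum_{l=2}^s\mu_s(l)\binom{4s-2}{2l-1}\sum_{m=0}^n\sigma^{i\infty}_{2l-1}(m)\,\sigma^{i\infty}_{4s-2l-1}(n-m),
\end{equation}
where $\sigma^{i\infty}_{k-1}(n)=\sum_{d\mid n}(-1)^dd^{k-1}$ and $\sigma^{i\infty}_{k-1}(0)=(1-2^k)B_k/2k$. The theorem does not say what the $\mu_s(l)$ are, or whether they can vanish. Our main result answers both questions. Below, $\mu$ without a subscript is the M\"obius function, $\delta$ is Kronecker's symbol, and
\[ p_j(t)=\Re(1+it)^j-1 . \]
For a cusp form $f$ of weight $k\ge8$ on $\Gamma_0(2)$ we define the absolutely convergent series
\[ f^*(\tau)=\sum_{\substack{a,d\ge1\\ a,d\odd}}\frac{\mu(a)\mu(d)}{d^k}\sum_{b\bmod d}f\Bigl(\frac{a(\tau+b)}d\Bigr). \]

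\begin{theorem}\label{main}
Let $s\ge2$ and $2\le l\le s$, and let $f_s$ be the cusp form $\vt_2^{4s}\bigl(\vt_2^{4s}-\vt_3^{4s}-(-1)^s\vt_4^{4s}\bigr)$ of weight $4s$. The coefficients in \eqref{cc} and \eqref{squares} are given by
\begin{equation}\label{exact}
\mu_s(l)=\frac{(\pi/2)^{4s-1}}{1+\delta_{l,s}}\int_0^\infty t^{-4s}f_s^*(i/t)\,p_{2l-1}(t)\,dt,
\end{equation}
and they satisfy
\begin{equation}\label{sign}
(-1)^l\mu_s(l)>0 .
\end{equation}
In particular, for no $s$ can any of the $s-1$ products be dispensed with.
\end{theorem}

\noindent
For small $s$, the table in \cite{t} gives the following values of the integral in \eqref{exact}.
\[
\begin{array}{lrrrrr}
\hline
 & l=2 & l=3 & l=4 & l=5 & l=6\\ \hline
s=2 & 3.05\\
s=3 & 2.92 & -2.78\\
s=4 & 3.62 & -4.12 & 4.03\\
s=5 & 3.96 & -5.79 & 6.92 & -7.18\\
s=6 & 4.46 & -7.01 & 9.91 & -12.57 & 13.44\\ \hline
\end{array}
\]
A formula in terms of factorials is not to be expected, since large primes soon enter the denominators: $\mu_7(2)=1742929650/1873$. The size of the coefficients, however, has a simple description.

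\begin{theorem}\label{size}
As $s\to\infty$ we have, uniformly for $2\le l\le s$,
\[ \mu_s(l)\sim\frac{(-1)^l\,(\pi/2)^{4s-1}}{2(1+\delta_{l,s})\,\zeta(2l-1)}\int_{-1}^1\vt_3(z)^{8s}(-iz)^{2l-1}dz, \]
the path being the upper half of the unit circle. Moreover,
\[ \mu_s(l)\sim\frac{(-1)^l}{\zeta(2l-1)}\Bigl(\frac\pi2\Bigr)^{4s-1}\Bigl(\frac{\log s}\pi\Bigr)^{2l-1}\quad(l\ \text{fixed}),\qquad
\sum_{l=2}^s|\mu_s(l)|\sim\frac12\Bigl(\frac{\Gamma(1/4)^2}{4\sqrt\pi}\Bigr)^{4s}. \]
\end{theorem}

Imamo\={g}lu and Kohnen \cite{ik} obtained a formula of the type \eqref{cc}, with Eisenstein series at both cusps, from the Rankin--Selberg method and Eichler--Shimura theory. Tasaka deduced \eqref{cc} from their result by means of double shuffle relations. Fukuhara and Yang \cite{fy1,fy2} constructed bases of level $4$ and formulas for all even numbers of squares. Kina \cite{ki} found another basis theorem of level $4$, and Bachmann and van Ittersum \cite{bi} recently gave an elementary proof of the spanning theorem of level $1$. In these results the coefficients of a given form are left to be found by linear algebra, one weight at a time. We derive \eqref{exact} from the following theorem, which supplies the coordinates of an arbitrary form in Tasaka's basis.

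\begin{theorem}\label{inv}
Let $k\ge8$ be even, and let $F=O(q^2)$ be a modular form of weight $k$ on $\Gamma_0(2)$. Then $f(\tau)=F(\tau)-2^{-k}\bigl(F(\frac\tau2)+F(\frac{\tau+1}2)\bigr)$ and $f^*$ are cusp forms, and
\[ F=2(2\pi)^{k-1}\sum_{l=2}^{k/2-2}\Bigl(\int_0^\infty t^{-k}f^*(i/t)\,p_{2l-1}(t)\,dt\Bigr)G_{2l}G_{k-2l}. \]
The integral is unchanged under $l\mapsto k/2-l$.
\end{theorem}

The forms $F=O(q^2)$ make up a space of dimension $[k/4]-1$, which is the number of distinct products above. So Theorem \ref{inv} also recovers the existence, uniqueness and rationality of the $\mu_s(l)$, and we shall not need to assume them.

Section 2 deduces Theorems \ref{main} and \ref{size} from Theorem \ref{inv} and three propositions. Theorem \ref{inv} is proved in section 3. Section 4 proves the two propositions about the main term, and section 5 the one about the remainder.

\section{Proofs of Theorems 1 and 2}

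Put $k=4s$ and $w=k-2$. Apply Theorem \ref{inv} to $F=\vt_2^{2k}$. Since $\vt_2(\tau/2)^2=2\vt_2\vt_3$ and $\vt_2((\tau+1)/2)^2=2e^{\pi i/4}\vt_2\vt_4$, we have $f=f_s$, and \eqref{exact} follows.

From now on $j=2l-1$, so that $j$ is odd and $3\le j\le w/2$. We set
\[ x_j=(-1)^l\int_0^\infty t^{-k}f_s^*(i/t)p_j(t)\,dt,\qquad I_r=\frac12\int_{-1}^1\vt_3(z)^{2k}(-iz)^rdz\quad(0\le r\le w), \]
\[ \phi(z)=\vt_4(z)^{2k},\qquad \Theta(t)=\vt_3(it)^{2k},\qquad L=\frac{\log 4k}\pi . \]
We must show that $x_j>0$. The inequalities $1-2e^{-\pi t}\le\vt_4(it)\le\exp(-2e^{-\pi t})$ give
\begin{equation}\label{gumbel}
1-\exp(-e^{\pi(L-t)})\le1-\phi(it)\le\min(1,e^{\pi(L-t)}).
\end{equation}
Let $M_r=r\int_0^\infty(1-\phi(it))t^{r-1}dt$. Moving the path in $I_j$ to the lines $\Re z=\pm1$, we find, also for $j=1$,
\begin{equation}\label{IM}
I_j=\int_0^\infty(1-\phi(it))\Im(t+i)^j\,dt=\sum_{\substack{1\le r\le j\\ r\odd}}(-1)^{(j-r)/2}\binom j{r-1}\frac{M_r}r .
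\end{equation}
Note that $\Im(t+i)^j=-(-1)^l(p_j(t)+1)$. We compare $x_j$ with $I_j$ by way of
\begin{equation}\label{XM}
X_j=(-1)^l\sum_{m\ge1}\mu(m)\int_0^\infty(\phi(imt)-1)p_j(t)\,dt=\sum_{\substack{3\le r\le j\\ r\odd}}(-1)^{(j-r)/2}\binom j{r-1}\frac{M_r}{r\zeta(r)} .
\end{equation}

\begin{proposition}\label{P1}
We have $I_r=I_{w-r}$ and $0<I_1\le I_2\le\dots\le I_{w/2}$. For $1\le r\le w/2$,
\[ \frac1{\sqrt{3r+12}}\,\min_{t>0}\Theta(t)t^r\le I_r\le\min_{t>0}\Theta(t)t^r . \]
\end{proposition}

\begin{proposition}\label{P2}
Suppose that $I_r\le2^r\Omega$ for $1\le r\le j$. Then
\[ |X_j-I_j|\le\epsilon_jI_j+0.82\,(1.2^j-1)\,\Omega, \]
where $\epsilon_j$ depends only on $j$, is less than $0.37$ for $j\ge9$, and tends to $0$ as $j\to\infty$.
\end{proposition}

\begin{proposition}\label{P3}
If $s\ge13$, then $|x_j-X_j|\le(0.094j^2+0.25\cdot1.25^j)L$.
\end{proposition}

\medskip\noindent{\bf The signs for $s\ge13$.}
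Here $k\ge52$ and $L>1.698$. Define
\[ \Omega=\min_{Y\ge2}\Theta(Y)\Bigl(\frac Y2\Bigr)^j,\qquad c_j=\frac1{\sqrt{3j+12}}\min_{t>0}\Bigl(\frac{\vt_3(it)}{\vt_3(2i)}\Bigr)^{2k_j}t^j,\qquad k_j=\max(52,2j+2). \]
We claim that
\begin{equation}\label{omega}
I_r\le2^r\Omega\quad(r\le j),\qquad I_j\ge c_j\Omega,\qquad L\le\frac4\pi\Omega .
\end{equation}
The first inequality is immediate from Proposition \ref{P1}. For the second we need $\Theta(t)t^j\ge\sqrt{3j+12}\,c_j\Omega$ for all $t$. If $t\le2$, this follows from $k\ge k_j$ and $\Theta(2)\ge\Omega$. If $t\ge2$, then $\Theta(t)t^j\ge2^j\Omega$, while the minimum in $c_j$ is at most $2^j$. For the third, let $Y\ge2$ and $a=4ke^{-\pi Y}$. Then
\[ \pi L=\pi Y+\log a\le\pi Y-1-\log4+4a\le Y^2(1+a)\le Y^2\Theta(Y). \]
This proves \eqref{omega}. Proposition \ref{P3} now gives
\begin{equation}\label{rest}
|x_j-X_j|\le(0.12j^2+0.32\cdot1.25^j)\Omega,
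\end{equation}
and together with Proposition \ref{P2},
\begin{equation}\label{rel}
\Bigl|\frac{x_j}{I_j}-1\Bigr|\le\epsilon_j+\frac{E_j}{c_j},\qquad E_j=0.12j^2+0.32\cdot1.25^j+0.82(1.2^j-1).
\end{equation}
The right side does not depend on $s$. The function minimized in $c_j$ has a single critical point, because it is strictly log-convex in the variable $\lambda$ of section 4. Its approximate position $t$ and the resulting bounds are as follows.
{\small\[
\begin{array}{l|ccccccccccc}
j&5&7&9&11&13&15&17&19&21&23&25\\ \hline
t&1.72&1.59&1.48&1.40&1.33&1.26&1.21&1.16&1.11&1.06&1.02\\
c_j>&4.9&12.2&26.5&51&89&141&205&274&336&381&399\\
E_j<&&&15.6&24&35&48&67&91&125&172&238
\end{array}
\]}%
The same log-convexity gives $t\vt_3(it)^4\ge\vt_3(i)^4>1.37\,\vt_3(2i)^4$. Hence $c_{n+1}\ge1.3c_n$ for all integers $n\ge25$, whereas $E_{n+1}\le1.25E_n$. Therefore $E_j/c_j<0.6$ for all odd $j\ge9$, and $E_j/c_j\to0$. By \eqref{rel}, $x_j>0$ for $j\ge9$.

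Three values of $j$ remain. By \eqref{gumbel}, $X_3=M_3/\zeta(3)\ge(1-e^{-1})L^3/\zeta(3)>1.5L$, while $|x_3-X_3|<1.34L$. Eliminating the $M_r$ between \eqref{IM} and \eqref{XM} gives, with coefficients rounded to four decimals,
\begin{align*}
X_5&=0.9644I_5+0.4416I_3-0.5228I_1,\\
X_7&=0.9917I_7+0.1913I_5-0.4809I_3+0.3195I_1 .
\end{align*}
As the $I_r$ are positive and non-decreasing, $X_5\ge0.88I_5>4.3\Omega$ and $X_7\ge0.7I_7>8.5\Omega$. The corresponding bounds in \eqref{rest} are less than $4\Omega$ and $7.5\Omega$. This proves \eqref{sign} for $s\ge13$.

\medskip\noindent{\bf The signs for $s\le12$.}
Let $S_n$ be the set of quadruples $(a,b,x,y)$ of positive integers with $ax+by=n$ and $a,b$ odd. Put
\[ [x,y]=\sum_{l=2}^s\mu_s(l)\frac{x^{2l-1}y^{k-2l-1}+x^{k-2l-1}y^{2l-1}}{(2l-1)!\,(k-2l-1)!}=(xy)^{2s-1}R_s(Z),\qquad Z=\Bigl(\frac xy-\frac yx\Bigr)^2, \]
where $R_s$ is a polynomial of degree at most $s-2$. By \eqref{cc}, $\sum_{S_n}[x,y]=0$ for $2\le n<s$. These equations determine $R_s$ up to a scalar, because a form of weight $4s$ which is $O(q^s)$ is a multiple of $\vt_2^{8s}$. For $n=2,3,4,6$ they say that $[1,1]$, $[2,1]$, $[3,1]$, $[5,1]$ vanish, that is, $R_s$ vanishes at $0$, $9/4$, $64/9$, $576/25$ respectively. For $n=5,7,8,9,10,11$ they reduce successively to
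\begin{gather*}
[4,1]+[3,2]=0,\qquad [6,1]+[5,2]+[4,3]+[4,1]=0,\qquad [7,1]+[5,3]=0,\\
[8,1]+[7,2]+[5,4]+[6,1]=0,\qquad [9,1]+[7,3]+[7,1]=0,\\
[10,1]+[9,2]+[8,3]+[7,4]+[6,5]+[8,1]+[6,1]+[5,2]=0 .
\end{gather*}
Remove from $R_s$ the linear factors belonging to those $n\in\{2,3,4,6\}$ which are less than $s$. The quotient is constant for $s\le5$. Solving the equations, we find that otherwise it is proportional to the polynomial below; the last four are rounded to three significant figures.
\[
\begin{array}{ll}
s=6:&79Z-750\\
s=7:&243Z-1000\\
s=8:&63378Z^2-1469248Z+1936125\\
s=9:&Z^3-51.4Z^2+404Z-131\\
s=10:&Z^4-84.3Z^3+1650Z^2-4880Z+712\\
s=11:&Z^5-124Z^4+4240Z^3-36600Z^2+43200Z-25200\\
s=12:&Z^6-169Z^5+8810Z^4-146000Z^3+587000Z^2-498000Z+329000
\end{array}
\]
So $R_s(-Z)$ has degree $s-2$, and its non-zero coefficients have a common sign. Replacing $y$ by $iy$ turns $Z$ into $-(x/y+y/x)^2$. It follows that the numbers $(-1)^l\mu_s(l)$ are non-zero and have a common sign.

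To find that sign, evaluate \eqref{cc} at $\tau_0=(1+i)/2$. We have $G_{2l}(\tau_0)=\frac12(2\pi i\tau_0)^{-2l}\sum\alpha^{-2l}$, summed over the Gaussian integers of odd norm. The sum is $0$ for odd $l$. It is positive for even $l$, since the units contribute $4$ and the other terms at most $0.53$ in absolute value. As $\tau_0^4$ and $\vt_2(\tau_0)^8$ are both negative, a positive combination of the $\mu_s(l)$ with $l$ even is positive. This finishes the proof of Theorem \ref{main}. \qed

\medskip\noindent{\bf The asymptotics.}
By \eqref{gumbel}, $M_r\sim L^r$ for fixed $r$. So for fixed $j$, \eqref{IM}, \eqref{XM} and Proposition \ref{P3} give $I_j\sim L^j$ and $x_j\sim L^j/\zeta(j)$. On the other hand, the right side of \eqref{rel} and $\zeta(j)-1$ tend to $0$ as $j\to\infty$, independently of $s$. Hence $x_j\sim I_j/\zeta(j)$ uniformly in $j$. This proves the first two assertions of Theorem \ref{size}.

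For the third, put $v=-iz$ and sum the geometric series:
\[ \sum_{\substack{0<r<w\\ r\odd}}I_r=\frac12\int_{-1}^1\vt_3(z)^{2k}\,\frac{v-v^{w+1}}{1-v^2}\,dz. \]
Take the polygonal path through $-1+iL$ and $1+iL$, which passes above $i$. The substitution $z\mapsto-1/z$ turns the part with numerator $-v^{w+1}$ into the part with numerator $v$, taken along a path below $i$. By the residue theorem the sum equals
\[ \frac\pi2\vt_3(i)^{2k}+\int_{-1}^1\vt_3(z)^{2k}\frac{v\,dz}{1-v^2}=\frac\pi2\vt_3(i)^{2k}+O(L), \]
because the integrand is bounded on our path. The terms with $r$ or $w-r$ bounded are only of the size of a power of $L$. Consequently
\[ \sum_{l=2}^s|\mu_s(l)|\sim\frac12\Bigl(\frac\pi2\Bigr)^{k-1}\sum_{r\odd}I_r\sim\frac12\Bigl(\frac\pi2\vt_3(i)^2\Bigr)^k, \]
and $\frac\pi2\vt_3(i)^2=\Gamma(1/4)^2/(4\sqrt\pi)$. \qed

\section{Dedekind symbols and the proof of Theorem 3}

We first prove a level $2$ form of Manin's coefficient theorem \cite{m}. The argument uses Dedekind symbols of cusp forms, whose relation to Hecke operators is due to Fukuhara \cite{f}, and a telescoping device going back to Liouville (compare \cite{sk}).

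In this section $k\ge8$ is any even integer and $w=k-2$. Write $a_n(g)$ for the Fourier coefficients of $g$. The Hecke operators on $\Gamma_0(2)$ are
\[ T_ng(\tau)=n^{k-1}\sum_{\substack{ad=n\\ a\odd}}\ \sum_{b\bmod d}d^{-k}g\Bigl(\frac{a\tau+b}d\Bigr). \]
For a cusp form $g$ put
\[ \rho(g)=\int_0^{i\infty}g(\tau)\tau^wd\tau=C\sum_{n\ge1}\frac{a_n(g)}{n^{k-1}},\qquad C=\frac{i^{k-1}w!}{(2\pi)^{k-1}} . \]
For integers $(d,b)\ne(0,0)$, with $b/0=i\infty$, define
\[ A(d,b)=\frac12\sum_\pm\int_{\pm b/d}^{i\infty}g(\tau)(d\cdot\tau\mp b)^w\,d\tau-\rho(g)d^w. \]
Let $Q(d,b)$ be the polynomial obtained by replacing the lower limits by $0$. The function $A$ is even in each variable, and
\[ A(d,b+d)=A(d,b),\qquad A(d,0)=A(0,b)=0. \]
The substitutions $\tau\mapsto\tau/(1\mp2\tau)$ belong to $\Gamma_0(2)$, and they show that $A-Q$ is invariant under $d\mapsto d+2b$. Hence
\[ P(x,y):=Q(x+y,y)-Q(x-y,y)=A(x+y,y)-A(x-y,y) \]
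for positive integers $x,y$. Both terms on the right are symmetric in $x$ and $y$, so $P$ is a symmetric polynomial. Expanding $Q$ and putting $\tau=i/t$, we get
\begin{equation}\label{Pexp}
P(x,y)=2i^{k-1}\sum_{j\odd}\binom wjx^{w-j}y^j\int_0^\infty t^{-k}g(i/t)p_j(t)\,dt .
\end{equation}
The term $j=1$ vanishes because $p_1=0$. By symmetry, so does the term $j=w-1$.

We claim that
\begin{equation}\label{manin}
\sum_{S_n}P(x,y)=\sum_{\substack{ad=n\\ a\odd}}\ \sum_{y\bmod d}A(d,y)=\rho(T_ng)-\rho(g)\sigma^0_{k-1}(n).
\end{equation}
The second equality is a change of variables in $\rho(T_ng)$. For the first, consider the positive solutions of $ad+ey=n$ with $a$ odd and $e$ even. In $\sum_{S_n}A(x+y,y)$, the terms with $a=b$ give the middle member of \eqref{manin}. The other terms give $2\sum A(d,y)$ over the solutions with $y<d$, as we see by symmetry on putting $d=x+y$, $e=b-a$. Similarly, putting $d=x-y$, $e=a+b$ shows that $\sum_{S_n}A(x-y,y)$ equals $2\sum A(d,y)$ over the solutions with $a<e$. For fixed $d$ and $e$, the solutions fall into chains under $(a,y)\mapsto(a-e,y+d)$, and $A(d,y)$ is constant on each chain. A chain has exactly one member with $y\le d$, and exactly one with $a<e$. Since $A(d,d)=0$, the two sums cancel. This proves \eqref{manin}.

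It remains to choose $g$. On cusp forms $T_n=O(n^{k/2})$ by Hecke's bound. So the operator $\mathcal L=\sum_nn^{1-k}T_n$ converges there, and its inverse is
\begin{equation}\label{euler}
\mathcal L^{-1}=(1-2^{1-k}T_2)\prod_{p>2}(1-p^{1-k}T_p+p^{1-k}).
\end{equation}
On $q$-series the factor at $p>2$ is the composite of $h(\tau)\mapsto h(\tau)-h(p\tau)$ followed by $h(\tau)\mapsto h(\tau)-p^{-k}\sum_{b\bmod p}h((\tau+b)/p)$. Thus the product over $p>2$ is the map $h\mapsto h^*$.

Write $F=F_0+\alpha G_k$ with $F_0$ a cusp form. Since $T_2G_k=2^{k-1}G_k$, we have $f=(1-2^{1-k}T_2)F_0$, and therefore $f^*=\mathcal L^{-1}F_0$. Take $g=f^*$. Then $\rho(T_ng)=Ca_1(\mathcal LT_ng)=Ca_n(F_0)$. As $a_1(F)=0$, the right side of \eqref{manin} is
\[ C\bigl(a_n(F_0)-a_1(F_0)\sigma^0_{k-1}(n)\bigr)=Ca_n(F). \]
Finally $\sum_nq^n\sum_{S_n}\binom wjx^{w-j}y^j=w!\,G_{j+1}G_{k-j-1}$. Inserting \eqref{Pexp} into \eqref{manin} gives Theorem \ref{inv}. \qed

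\section{Periods of theta powers and log-concavity}

We return to the notation of section 2. A theorem of Pr\'ekopa \cite{p} states that integrating a log-concave function over some of its variables gives a log-concave function of the others. We also need the following inequality from convex geometry (see Fradelizi \cite{fr}), for which we include a proof.

\begin{lemma}\label{frad}
A log-concave probability density $h$ on $\R$ with mean $0$ and variance $\sigma^2$ satisfies $12\,h(0)^2\sigma^2\ge1$.
\end{lemma}

\begin{proof}
After rescaling and reflecting, we may assume that $h(0)=1$ and $h(x)\le e^{bx}$ for some $b\ge0$. Consider the intervals of mass $1$ for $e^{bx}dx$. The leftmost one (a half-line if $b>0$) has mean at most that of $h$. By continuity there is one, say $[\alpha,\beta]$, with mean $0$. Let $h_1$ be the restriction of $e^{bx}$ to it. If $\alpha=-\infty$, then $h=h_1$. Otherwise $\int(x-\alpha)(x-\beta)(h-h_1)\,dx\ge0$, so the variance of $h_1$ is at most $\sigma^2$.

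It thus suffices to treat $h_1$, with the half-line as a limiting case. Put $u=b(\beta-\alpha)/2$ and $\ell(u)=\log(u^{-1}\sinh u)$. For $h_1$ we have $4h_1(0)^2\sigma^2=e^{2(u\ell'-\ell)}\ell''$, which equals $1/3$ at $u=0$. Its derivative has the sign of
\[ 2u(\ell'')^2+\ell'''=\frac{2(u^2+u\sinh u\cosh u-2\sinh^2u)}{u\sinh^4u}, \]
and the numerator has non-negative Taylor coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\lambda=\vt_2^4/\vt_3^4$ and $\K(\lambda)={}_2F_1(\frac12,\frac12;1;\lambda)$. We use the classical formulas
\[ \vt_3(z)^2=\K(\lambda),\qquad -iz\,\vt_3(z)^2=\K(1-\lambda),\qquad d\lambda=\pi i\lambda(1-\lambda)\vt_3(z)^4dz . \]
The unit semicircle is mapped to the line $\Re\lambda=1/2$. With $n=w-r$ we obtain
\[ I_r=\frac1{2\pi i}\int_{\Re\lambda=1/2}\Lambda(\lambda)\,d\lambda,\qquad \Lambda(\lambda)=\frac{\K(1-\lambda)^r}{\lambda}\cdot\frac{\K(\lambda)^n}{1-\lambda}. \]
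From $\K(1-\lambda)=\frac2\pi\int_0^{\pi/2}(\cos^2\alpha+\lambda\sin^2\alpha)^{-1/2}d\alpha$ we get, for $\Re\lambda>0$,
\begin{equation}\label{laplace}
\K(1-\lambda)=\int_0^\infty e^{-\lambda x}\kappa(x)\,dx,\qquad \kappa(x)=\frac2{\pi\sqrt{\pi x}}\int_0^{\pi/2}e^{-x\cot^2\alpha}\frac{d\alpha}{\sin\alpha}.
\end{equation}
In particular $\K$ is strictly log-convex on $(0,1)$. The function $\kappa$ is positive and decreasing.

Let $V_0$ be the indicator function of $[0,\infty)$, and let $V_{m+1}=V_m*\kappa$. The Laplace transform of $V_m$ is $\K(1-\lambda)^m/\lambda$, so Parseval's formula gives
\begin{equation}\label{IV}
I_r=\int_0^\infty V_r(x)V_n(x)e^{-x}dx=\iint e^{-\max(x,y)}\,dV_r(x)\,dV_n(y).
\end{equation}
Thus $I_r=I_n>0$. For $0<\lambda<1$ we have $\max(x,y)\ge\lambda x+(1-\lambda)y$. Taking $\lambda=\lambda(it)$ gives the upper bound $I_r\le\K(1-\lambda)^r\K(\lambda)^n\le\Theta(t)t^r$.

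Since $V_1$ is concave and increasing on $[0,\infty)$, its inverse is convex. Also $V_m(x)$ is the volume of $\{u\in\R_{\ge0}^m:\sum V_1^{-1}(u_i)\le x\}$. By Pr\'ekopa's theorem $V_m$ is log-concave. Hence
\[ W_m(x):=\frac{V_{m+1}(x)}{V_m(x)}=\int_0^\infty\frac{V_m(x-y)}{V_m(x)}\kappa(y)\,dy \]
is non-decreasing in $x>0$. It follows that $V_{m+2}=(W_mV_m)*\kappa\le W_mV_{m+1}$, that is, $W_{m+1}\le W_m$. So $V_{r+1}V_{n-1}\ge V_rV_n$ for $r<n$, and \eqref{IV} gives $I_{r+1}\ge I_r$.

For the lower bound, let $\Psi(y)=\int V_r(x+y)V_n(x)e^{-x}dx$. This function is log-concave, $\Psi(0)=I_r$, and $\int_\R\Psi(y)e^{-\lambda y}dy=\Lambda(\lambda)$. Let $\lambda$ minimize $\Lambda$ on $(0,1)$. The density $\Psi(y)e^{-\lambda y}/\Lambda(\lambda)$ then has mean $0$ and variance $\sigma^2=(\log\Lambda)''(\lambda)$. The function
\[ a(\lambda)=(1-\lambda)\frac{\K'(\lambda)}{\K(\lambda)}=\frac{{}_2F_1(\frac12,\frac12;2;\lambda)}{4\,{}_2F_1(\frac12,\frac12;1;\lambda)} \]
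decreases from $a(0)=1/4$, because the ratios of corresponding Taylor coefficients of the two series decrease. At the minimum of $\Lambda$,
\[ \frac{1+na(\lambda)}{1-\lambda}=\frac{1+ra(1-\lambda)}\lambda=:N\le\frac{1+r/4}\lambda,\qquad
\sigma^2\le\frac N{1-\lambda}+\frac N\lambda\le\frac{1+r/4}{\lambda^2(1-\lambda)} . \]
Lemma \ref{frad} now gives
\[ I_r\ge\frac{\Lambda(\lambda)}{\sqrt{12}\,\sigma}\ge\frac{\K(1-\lambda)^r\K(\lambda)^n}{\sqrt{(3r+12)(1-\lambda)}}\ge\frac{\K(1-\lambda)^r\K(\lambda)^{n+2}}{\sqrt{3r+12}}, \]
since $a\le1/4$ implies $\K(\lambda)\le(1-\lambda)^{-1/4}$. The last numerator is $\Theta(t)t^r$, where $\lambda=\lambda(it)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
In this proof $r$ runs over the odd integers in $[1,j]$. Put $J_m=\int_0^\infty(1-\phi(imt))\Im(t+i)^jdt$, so that
\[ X_j=\sum_{m\ge1}\mu(m)\bigl(J_m+(-1)^lI_1/m\bigr). \]
Let $n$ run over $1-m,3-m,\dots,m-1$. The identity
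\[ (t+im)^j-(t-im)^j=\sum_n\bigl((t+i+in)^j-(t-i+in)^j\bigr) \]
and \eqref{IM} give
\[ J_m=\sum_r(-1)^{(j-r)/2}b_m(r)I_r,\qquad b_m(r)=\binom jr\frac1{m^{j+1}}\sum_nn^{j-r}\ge0 . \]
From $\sum_rb_m(r)Y^r=m^{-j-1}\sum_n(n+Y)^j$ we get
\[ \sum_rb_m(r)=\frac1m,\qquad \sum_rb_m(r)2^r=\frac{(1+1/m)^j+(1-1/m)^j}m . \]
By the first formula, the term $r=1$ cancels in $J_m+(-1)^lI_1/m$. For $r\ge3$ we have $I_r+I_1\le\frac53(2^r-2)\Omega$. Hence, for $m\ge5$,
\[ \Bigl|J_m+\frac{(-1)^lI_1}m\Bigr|\le\frac{5\Omega}{3m}\Bigl(\Bigl(1+\frac1m\Bigr)^j+\Bigl(1-\frac1m\Bigr)^j-2\Bigr)\le\frac{125\,\Omega}{3m^3}(1.2^j+0.8^j-2). \]
As $\sum_{m\ge5}\mu(m)^2m^{-3}=\zeta(3)/\zeta(6)-1-\frac18-\frac1{27}<0.0196$, these terms contribute at most $0.82(1.2^j+0.8^j-2)\Omega$. The terms $m\le3$ contribute $I_j-J_2-J_3+(-1)^lI_1/6$, and $I_1/6\le\Omega/3\le0.82(1-0.8^j)\Omega$.

It remains to bound $J_2+J_3$. The $I_r$ are positive and non-decreasing, so partial summation gives $|J_2+J_3|\le\epsilon_jI_j$ with
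\[ \epsilon_j=\max_{r_0}\Bigl|\sum_{r\ge r_0}(-1)^{(j-r)/2}\bigl(b_2(r)+b_3(r)\bigr)\Bigr|. \]
Here $b_2(r)=\binom jr2^{-j}$ and $b_3(r)=\frac23\binom jr2^{j-r}3^{-j}+\delta_{r,j}3^{-j-1}$. Direct evaluation gives $\epsilon_9<0.25$ and $\epsilon_{11}<0.19$. In general, the alternating sum of a non-negative unimodal sequence is bounded by its largest term, so
\[ \epsilon_j\le\max_{0\le h\le j}\binom jh\frac1{2^j}+\frac23\max_{0\le h\le j}\binom jh\frac{2^{j-h}}{3^j}+3^{-j-1}. \]
By Pascal's rule this bound is non-increasing in $j$. It tends to $0$, and at $j=13$ it is less than $0.363$.
\end{proof}

\section{Hecke operators and the remainder term}

We now prove Proposition \ref{P3}. Throughout, $k=4s\ge52$. For a form $h$ of weight $k$ write $\tilde h(z)=z^{-k}h(-1/z)$. This carries forms on $\Gamma_0(2)$ to forms on $\Gamma^0(2)$, the group defined by an even upper right entry. Since $\vt_3(z)\vt_4(z)=\vt_4(2z)^2$,
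\begin{equation}\label{ftilde}
\tilde f_s(z)=\phi(z)-\phi(2z)-\psi(z),\qquad\psi=(-1)^s(\vt_2\vt_4)^k .
\end{equation}
Every orbit of $\Gamma^0(2)$ meets
\[ \D=\{z:\ \Im z>0,\ |z-n|\ge1\text{ for all odd }n\}. \]
For $u\ge0$ put
\[ \omega(u)=1+\tfrac47\min(u,\tfrac34)^4,\qquad\nu(u)=\frac{\omega(u)}{\sqrt{1+u^2}}\le1 . \]
Let $B(y)=3$ for $y\le L$, and $B(y)=ae^a$ with $a=4ke^{-\pi y}$ for $y>L$. Then $B$ is non-increasing, and
\begin{equation}\label{beta}
\beta:=\int_0^\infty B(y)\,dy<3L+0.55,\qquad\sum_{m\ge3,\ m\odd}B(my)\le\frac\beta{2y}.
\end{equation}

\begin{lemma}\label{theta}
Let $z=x+iy\in\D$ and $u=|x|/y$. Then $|\vt_4(z)|^2\le\omega(u)$ and $|\tilde f_s(z)|\le\omega(u)^kB(y)$. Moreover $|\psi(it)|\le\nu(t)^k$ for $t>0$.
\end{lemma}

\begin{proof}
Translate $z$ by an odd integer to a point $z'$ with $|\Re z'|\le1$. As $|z'|\ge1$, we have $\Re\lambda(z')\le1/2$. This implies $|\vt_2(z)|\le|\vt_3(z)|$. By \eqref{laplace} it also implies
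\[ |\vt_4(z)|^2=|\K(\lambda(z'))|\le\K(1/2)=1.18034\ldots<\omega(3/4). \]
So for the first assertion we may assume $u\le3/4$. If $y\le0.8$, then $z\in\D$ forces $u\le1/2$. Using $|\vt_2(-1/z)|\le\vt_2(i\Im(-1/z))$ and the transformation formula, we get
\[ |\vt_4(z)|^2\le\sqrt{1+u^2}\;\vt_4\bigl(iy(1+u^2)\bigr)^2\le\sqrt{5/4}\;\vt_4(i)^2<1 . \]
If $y\ge0.8$, the theta series gives $|\vt_4(z)|^2\le1-4e^{-\pi y}\cos\pi x+4.04e^{-2\pi y}$. This is less than $1$ for $|x|\le0.4$. We have $y^4e^{-\pi y}<0.04814$ and $4.04y^4e^{-2\pi y}<0.01086$. Hence $y^4(|\vt_4(z)|^2-1)$ is at most $0.01086$ for $0.4\le|x|\le1/2$, and at most $0.605(|x|-0.482)$ for $|x|\ge1/2$. Both bounds are below $\frac47x^4$ in their ranges. This proves the first assertion.

The point $2z$ also lies in $\D$ and has the same $u$. Since $|\psi(z)|\le|\phi(2z)|$, we obtain $|\tilde f_s(z)|\le3\omega(u)^k$. For $y>L$ we use instead that $\vt_2^k$ and $\vt_3^k-\vt_4^k$ have non-negative Fourier coefficients. With $\lambda=\lambda(iy)\le16e^{-\pi y}$, this gives
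\[ |\tilde f_s(z)|\le\Theta(y)\bigl(1-(1-\lambda)^s+\lambda^s\bigr)\le e^as\lambda\le ae^a . \]
Finally, the transformation formulas give $|\vt_2(it)\vt_4(it)|=|\vt_4(z_1)|^2/\sqrt{1+t^2}$ with $z_1=2it/(1+it)$. This point lies on the circle $|z-1|=1$ and has $u=t$.
\end{proof}

Put $\bar p(t)=j^2t^2/2+(1+t^2)^{j/2}-1$. Writing $1+it$ in polar form shows that $|p_j|\le\bar p$. Convexity in $t^2$ shows that $\bar p(t/c)\le\bar p(t)/c^2$ for $c\ge1$.

\begin{lemma}\label{integral}
We have $\displaystyle U:=\int_0^\infty\bar p(u)(1+u^2)\nu(u)^k\frac{du}u\le0.016j^2+0.043\cdot1.25^j$.
\end{lemma}

\begin{proof}
Let $v=u^2$. Then $(1+u^2)\nu(u)^k\le H(v):=(1+v)^{-25}(1+\frac47\min(v,\frac9{16})^2)^{52}$. The function $H$ is log-convex on $[0,\frac9{16}]$. Its values at $v=0,\frac1{16},\dots,\frac9{16}$ are, to five decimals,
\[ 1,\ .24668,\ .08355,\ .03831,\ .02343,\ .01879,\ .01941,\ .02534,\ .04105,\ .08086 . \]
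Interpolating $\log H$ linearly, and integrating the tail exactly, we find
\[ \int_0^{1/8}H<0.0431,\qquad\int_{1/8}^{9/16}H<0.0152,\qquad\int_{9/16}^\infty H<0.0053 . \]
So the term $j^2u^2/2$ of $\bar p$ contributes less than $0.016j^2$ to $U$. Next, $((1+v)^{j/2}-1)/v$ is at most $8((9/8)^{j/2}-1)\le0.9\cdot1.25^j$ on the first interval, and at most $\frac{16}91.25^j$ on the second. On the third, $k-j\ge27$ gives
\[ \int_{9/16}^\infty(1+v)^{1+j/2}\nu^k\frac{dv}v\le\frac{16}9\,1.25^jH\Bigl(\frac9{16}\Bigr)\int_{9/16}^\infty\Bigl(\frac{1+v}{25/16}\Bigr)^{-25/2}dv<\frac{16}9\cdot0.011\cdot1.25^j . \]
Since $\frac12\bigl(0.9\cdot0.0431+\frac{16}9(0.0152+0.011)\bigr)<0.043$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $g=f_s^*$, so that $x_j=(-1)^l\int_0^\infty\tilde g(it)p_j(t)\,dt$. Put
\[ R(z)=\tilde g(z)-\sum_{m\odd}\mu(m)\tilde f_s(mz). \]
We have $\sum_{m\odd}\mu(m)(\phi(mz)-\phi(2mz))=\sum_{m\ge1}\mu(m)(\phi(mz)-1)$. So \eqref{XM} and \eqref{ftilde} give
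\begin{equation}\label{split}
|x_j-X_j|\le\sum_{m\odd}\int_0^\infty|\psi(imt)|\,\bar p(t)\,dt+\Bigl|\int_0^\infty R(it)p_j(t)\,dt\Bigr| .
\end{equation}
By Lemma \ref{theta} and $u/(1+u^2)\le1/2$, the first term is at most $\frac U2\sum_{m\odd}m^{-3}<0.526U$.

The function $R$ is holomorphic, has period $2$, and decays exponentially at $i\infty$. The polynomial $e(z)=\frac12((z-1)^j-(z-1))$ satisfies $e(it+2)-e(it)=p_j(t)$. By Cauchy's theorem, the second term of \eqref{split} is at most
\begin{equation}\label{path}
\int_0^3|R(it)|\,\bar p(t)\,dt+10^{j/2}\int_0^2|R(x+3i)|\,dx .
\end{equation}

Fix $z=x+iy$ on one of these two segments. By \eqref{euler},
\[ \tilde g(z)=\sum_{m\odd}\mu(m)\gamma_m\sum_M(cz+d)^{-k}\tilde f_s(Mz),\qquad\gamma_m=\prod_{p\nmid2m}(1+p^{1-k})<1+2\cdot3^{1-k}. \]
Here $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs over the integer matrices of determinant $m$ with $b$ even, modulo $\Gamma^0(2)$ on the left. The class of $\left(\begin{smallmatrix}m&0\\0&1\end{smallmatrix}\right)$ gives $\tilde f_s(mz)$. Every other class has $m\ge3$, and we choose its representative with $Mz\in\D$ and $d>0$. Then $d$ is odd, $(c,d)\ne(0,1)$, and $\Im Mz=my/|cz+d|^2$. For a given $m$, at most $\gcd(c,d)$ classes have a representative with bottom row $(c,d)$.

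Consider first $z=it$ and the rows $(c,1)$ with $c\ne0$. Then $Mz\equiv imt/(1+ict)$ modulo $2$, and the latter point has $u=|c|t$. By Lemma \ref{theta} and \eqref{beta}, these rows contribute to \eqref{path} at most
\[ \gamma_1\sum_{c\ne0}\int_0^\infty\bar p(t)\,\nu(|c|t)^k\,\frac{\beta(1+c^2t^2)}{2t}\,dt\le\gamma_1\zeta(2)\beta U . \]

All remaining rows, on either segment, satisfy $|cz+d|\ge\max(3,\gcd(c,d))$. Comparison with an integral gives $\sum|cz+d|^{-4}\le1/y$ for them. Since $\omega<1.181$, their contribution to $|R(z)|$ is at most
\[ \gamma_1\,1.181^k\,\frac\beta{2y}\sum|cz+d|^{3-k}\le1100\,\beta\cdot0.394^k\,y^{-2}. \]
The terms $(\gamma_m-1)\tilde f_s(mz)$ add at most $18\beta\cdot0.394^ky^{-2}$, because $mz\in\D$ and $y\le3$. We have $\int_0^3\bar p(t)t^{-2}dt\le\bar p(3)/3\le10^{j/2}\le10^{k/4}$. So all these terms together contribute to \eqref{path} less than $1500\beta\cdot0.701^k<10^{-4}L$.

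Collecting the estimates and using $L>1.698$, we obtain
\[ |x_j-X_j|\le\bigl(\gamma_1\zeta(2)(3L+0.55)+0.526\bigr)U+10^{-4}L\le(5.8\,U+10^{-4})L . \]
The proposition now follows from Lemma \ref{integral}.
\end{proof}

\end{document}
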